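\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\heat}{(\partial_t-\Delta)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Singularities beyond the monotone case]{Singularities of Lagrangian mean curvature flow: beyond the monotone case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Lagrangian mean curvature flow in $\C^n$ when the Liouville and Maslov periods of the initial condition form a discrete group. This covers monotone Lagrangians, all embedded Lagrangian tori in $\C^2$, and a dense set of compact Lagrangians in every dimension. Unless the singular time lies in an explicit discrete set, the flow is exact and zero-Maslov with bounded angle near each singular point, and its tangent flows are finite unions of special Lagrangian cones. In every dimension, the angle converges uniformly to a constant on connected components of the rescaled flow. Examples show that the description of the exceptional times is sharp up to a constant.
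\end{abstract}
\maketitle

\section{Introduction}

This paper asks at which times a Lagrangian mean curvature flow in $\C^n$ can have a tangent flow that is not minimal. For a monotone initial condition, normalized so that its Liouville class would vanish at time $1/2$, Neves \cite[Theorem A]{mono} proved that tangent flows at times $T<1/2$ are finite unions of special Lagrangian cones. For $n=2$ and almost every rescaled time, he also showed that each connected component of the rescaled flow converges to a cone with a single Lagrangian angle \cite[Theorem B]{mono}.

We drop the monotone condition and ask only that the Liouville periods of the cycles of Maslov index zero form a discrete group. Suppose that a tangent flow of Gaussian density $\Theta$ is not a union of special Lagrangian cones. We show that some cycle of positive Maslov index at most $K\sqrt n\,\Theta$, with $K$ an absolute constant, has a Liouville period that vanishes exactly at the singular time (Theorem A). For a compact Lagrangian this leaves finitely many times, which can be read off from the initial condition. We then prove the statement about components in all dimensions and at all rescaled times, with uniform convergence of the angle (Theorem B). The order $\sqrt n\,\Theta$ is optimal, and without the discreteness hypothesis the exceptional times can be dense (Theorem C).

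The structure theory of tangent flows for zero-Maslov class Lagrangians is due to Neves \cite{zero}. His result on components assumes that the Lagrangian is rational and, if $n>2$, almost calibrated \cite[Theorem 4.2]{survey}. Chang, Qiu and Zhang \cite[Theorem 4.17]{CQZ} recently treated closed rational zero-Maslov flows in all dimensions. They show that the angle on each component concentrates in measure, and that the limit of the component is nonzero when $n\le2$. These results start from a bounded real-valued angle. Here the main task is to produce one near the singular point, and we do so with a bound on its oscillation in terms of the entropy (Theorem \ref{local}). For monotone Lagrangians, restrictions on Type I singularities were obtained by Groh, Schwarz, Smoczyk and Zehmisch \cite{GSSZ} and, in K\"ahler--Einstein manifolds, by Evans \cite{evans}.

Section \ref{prelim} fixes notation and recalls two integral formulas. The theorems are stated in Section \ref{statement}, and Section \ref{angle} contains the main estimate. Theorems A, B and C are proved in Sections \ref{A}, \ref{B} and \ref{examples}.

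\section{Preliminaries}\label{prelim}

Let $n\ge2$. We write $J$ and $\omega$ for the complex structure and the symplectic form of $\C^n$, and set
$$\Omega=dz_1\wedge\dots\wedge dz_n,\qquad \lambda=\sum_i x_i\,dy_i-y_i\,dx_i=\langle Jx,\cdot\rangle .$$
On an oriented Lagrangian, $\Omega=e^{i\theta}\mathrm{vol}$ and $H=J\nabla\theta$. The forms $\lambda$ and $d\theta$ are closed there, and the \emph{Maslov index} of a cycle $\gamma$ is $\mu(\gamma)=\frac1\pi\int_\gamma d\theta\in2\Z$. A \emph{special Lagrangian cone with angle $\bar\theta$} is a dilation invariant, locally integral cycle $C$ calibrated by $\re(e^{-i\bar\theta}\Omega)$. Its mass measure is $\|C\|$.

Throughout, $L$ is a connected oriented $n$-manifold without boundary and $F:L\times[0,T)\to\C^n$, $T<\infty$, is a smooth family of Lagrangian immersions $L_t$ with $\partial_tF=H$. Subsets, components and integrals are taken in $L$, and integrals are with respect to the induced volume. If $L$ is not compact, we assume that $F$ is proper on $L\times[0,T']$ for $T'<T$ and, as in \cite{mono}, that $L_0$ has bounded area ratios. Put
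$$\Phi_{y,l}(x)=(4\pi l)^{-n/2}e^{-|x-y|^2/4l},\qquad \Lambda=\sup_{y,l}\int_{L_0}\Phi_{y,l}\in[1,\infty).$$
The number $\Lambda$ is the \emph{entropy} of $L_0$. It is standard \cite{ecker} that each $L_t$ has entropy at most $\Lambda$ and area ratios at most $C(n)\Lambda$, and that
\begin{equation}\label{energy}
\int_0^T\int_{L_t\cap B_R}|H|^2\,dt\le CR^n\qquad\text{for }R\ge1 .
\end{equation}

The \emph{period group} of the flow is
$$\Gamma=\Big\{\Big(\int_\gamma\lambda,\int_\gamma d\theta\Big):\gamma\in H_1(L_0,\Z)\Big\}\subset\R\times2\pi\Z .$$
Let $\tilde L\to L$ be the covering with deck group $\Gamma$ defined by the period homomorphism. A function $w$ is \emph{caloric} if $\heat w=0$. The next lemma is the computation of \cite[Section 6]{zero}, carried out on $\tilde L$.

\begin{lemm}
On $\tilde L\times[0,T)$ the angle $\theta$ is a real-valued caloric function, and there is a caloric function $u$ with $du=\lambda+2t\,d\theta$ on each time slice. The deck transformation $g\in\Gamma$ adds $g$ to $(u,\theta)$.
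\end{lemm}
\begin{proof}
Local branches of $\theta$ are caloric. Also $\partial_t\lambda=d(\lambda(H))-2d\theta$ and $\dv\lambda=\lambda(H)$. So $\alpha=\lambda+2t\,d\theta$ satisfies $\partial_t\alpha=d\dv\alpha$, which says that $\alpha+(\dv\alpha)dt$ is closed on $L\times[0,T)$. Take $u$ to be a primitive. Periods can be computed at $t=0$.
\end{proof}

It follows that the period group of $L_t$ is
$$\Gamma_t=\{(p-2tq,q):(p,q)\in\Gamma\},$$
and we use this formula to define $\Gamma_T$. For $x_0\in\C^n$ and $t_0\le T$, the function
$$u_{x_0,t_0}=u-2t_0\theta-\langle Jx_0,x\rangle$$
is caloric, with $|\nabla u_{x_0,t_0}|=|2(t_0-t)H+(x-x_0)^\perp|$. The pair $(u_{x_0,t_0},\theta)$ descends to a map
$$V_{x_0,t_0}:L\times[0,T)\to\R^2/\Gamma_{t_0}.$$

We need two integral formulas. Write $E=H+(x-y)^\perp/2l$. If $l=l(t)>0$ has $l'=-b$, then
\begin{equation}\label{huisken}
\frac d{dt}\int_{L_t}f\Phi_{y,l}=\int_{L_t}\Big[\heat f-f|E|^2+(b-1)f\Big(\frac n{2l}-\frac{|x-y|^2}{4l^2}\Big)\Big]\Phi_{y,l}.
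\end{equation}
For $b=1$ this is Huisken's formula \cite{huisken}, and the extra term is $-(b-1)f\partial_l\Phi_{y,l}$. By \eqref{energy} and a cutoff, its integrated form holds for bounded $C^2$ functions $f$ with $|\nabla f|+|\heat f|\le C(1+|x|^2+|H|^2)$.

The second is Brendle's logarithmic Sobolev inequality \cite[Corollary 2]{brendle}. If $f\ge0$ is bounded, $\sqrt f$ is locally Lipschitz, and $M=\int_{L_t}f\Phi_{y,l}$, then
\begin{equation}\label{logsob}
\int_{L_t}f\log f\,\Phi_{y,l}-M\log M\le l\int_{L_t}\Big(\frac{|\nabla f|^2}f+f|E|^2\Big)\Phi_{y,l}.
\end{equation}
It is stated in \cite{brendle} for $l=1$ and smooth positive $f$ on a closed submanifold of any codimension. A compact domain of $L_t$ extends to a closed immersed submanifold of a larger Euclidean space, which is a smooth limit of embedded ones. Scaling and approximation therefore give \eqref{logsob} for compactly supported $f$, and a cutoff gives the general case.

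\section{Statement of results}\label{statement}

We say that $L_0$ has \emph{discrete periods} if $\Gamma$ is discrete in $\R^2$. Equivalently, the integrals of $\lambda$ over cycles of Maslov index zero form a discrete subgroup of $\R$. This holds in the following cases.
\begin{itemize}
\item $L_0$ is monotone, that is, $[\lambda]=c[d\theta]$ with $c>0$.
\item The periods of $\lambda$ are commensurable. Any compact Lagrangian has this property after an arbitrarily small perturbation by a closed one-form.
\item $b_1(L)\le2$ and the Maslov class is nonzero. By \cite{viterbo}, this includes every embedded Lagrangian torus in $\C^2$.
\end{itemize}

Here is a heuristic reason to expect a restriction on the singular time. A smooth Lagrangian self-shrinker that becomes singular at the origin at time $T$ satisfies $\lambda=2(T-t)d\theta$, and unless it is minimal it should carry a loop of nonzero Maslov index. If such a loop comes from a fixed class $\gamma$ of $L$, then $\int_\gamma\lambda=2T\int_\gamma d\theta$ on $L_0$. This leads us to the sets
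$$\T(N)=\Big\{\frac{1}{2\pi\mu(\gamma)}\int_\gamma\lambda\ :\ \gamma\in H_1(L_0,\Z),\ 0<\mu(\gamma)\le N\Big\}.$$
If $L_0$ has discrete periods, $\T(N)$ meets every bounded interval in a finite set.

Let $(x_0,T)$ be a singular point. Its Gaussian density $\Theta=\lim_{t\to T}\int_{L_t}\Phi_{x_0,T-t}$ lies in $[1,\Lambda]$. Given $\sigma_j\to\infty$, the \emph{rescaled flows} are
$$L^j_s=\sigma_j\big(L_{T+s/\sigma_j^2}-x_0\big),\qquad -\sigma_j^2T\le s<0 .$$
We fix $K=10^7$ and write
$$P_r(x_0,t_0)=\{(z,t)\in L\times(t_0-r^2,t_0):|F(z,t)-x_0|<r\}.$$

\begin{thma}
Let $L_0$ have discrete periods and let $(x_0,T)$ be a singular point of density $\Theta$. Assume that $T\notin\T(K\sqrt n\,\Theta)$.
\begin{itemize}
\item[(i)] For some $r>0$, both $\theta$ and $u$ have bounded single-valued branches on $P_r(x_0,T)$. In particular, $L_t\cap B_r(x_0)$ is exact and zero-Maslov for $t$ close to $T$.
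\item[(ii)] Every sequence of rescaled flows has a subsequence for which there are finitely many nonzero special Lagrangian cones $C_k$, with angles $\bar\theta_k$ distinct modulo $2\pi$, such that
\begin{equation}\label{conv}
\lim_{j\to\infty}\int_{L^j_s}f(e^{i\theta})\phi=\sum_kf(e^{i\bar\theta_k})\,\|C_k\|(\phi)
\end{equation}
for all $s<0$, $f\in C(S^1)$ and $\phi\in C_c(\C^n)$. The phases $e^{i\bar\theta_k}$ and the densities of the $C_k$ at the origin are the same for all sequences of rescalings.
\end{itemize}
\end{thma}

If $[\lambda]=[d\theta]$, then $\T(N)\subset\{1/2\}$ for all $N$, so (ii) contains \cite[Theorem A]{mono}. Part (i) adds that a monotone flow with $T\ne1/2$ is a zero-Maslov flow in a fixed neighbourhood of each singular point. If $L_0$ lies in a ball of radius $R$, then $T\le R^2/2n$, and only finitely many values of $T$ are excluded.

The next theorem applies to every subsequence given by Theorem A. It also applies at the excluded times whenever the tangent flow has the form \eqref{conv}.

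\begin{thmb}
Let $L_0$ have discrete periods, and let $(L^j_s)$ be rescaled flows at any singular point for which \eqref{conv} holds for all $s<0$. Then, for every $R>0$,
\begin{equation}\label{unif}
\lim_{j\to\infty}\ \sup_{L^j_s\cap B_R}\ \min_k|e^{i\theta}-e^{i\bar\theta_k}|=0,
\end{equation}
locally uniformly in $s<0$.

Moreover, fix any $s<0$ and let $\Sigma^j$ be connected components of $L^j_s\cap B_{4R}$ that meet $B_R$. Along a subsequence, $e^{i\theta}$ converges uniformly on $\Sigma^j$ to a single $e^{i\bar\theta_k}$, and $\Sigma^j$ converges in $B_{4R}$, as currents and as measures, to a nonzero special Lagrangian cone with angle $\bar\theta_k$.
\end{thmb}

The last theorem shows that the set of excluded times cannot be made much smaller.

\begin{thmc}
Let $n\ge2$.
\begin{itemize}
\item[(i)] There are compact immersed monotone Lagrangians in $\C^n$ that shrink homothetically to a point, with $\Theta$ arbitrarily large, and have $\T(N)=\emptyset$ for all $N<\sqrt{n/\pi}\,\Theta$.
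\item[(ii)] Let $\ell:\Z^n\to\R$ and $\mu:\Z^n\to2\Z$ be homomorphisms, and let $\gamma\in\Z^n$ have $\ell(\gamma)>0$ and $\mu(\gamma)>0$. There is an immersed Lagrangian torus with Liouville class $\ell$, Maslov class $\mu$ and entropy at most $C(n)\mu(\gamma)$, whose flow first becomes singular at $T=\ell(\gamma)/2\pi\mu(\gamma)$ and has a non-minimal tangent flow there.
\end{itemize}
\end{thmc}

By (i), Theorem A fails for any $K<1/\sqrt\pi$. We have not determined the best constant. Suppose in (ii) that $\mu\ne0$ and that $\ell(\ker\mu)$ is not discrete. Letting $\gamma$ vary with $\mu(\gamma)$ fixed gives a dense set of times, attained by tori with the same classes and uniformly bounded entropy. So for such classes no discrete set of times can play the role of $\T(K\sqrt n\,\Lambda)$. We do not know whether, for non-discrete periods, a non-minimal tangent flow still forces $T\in\bigcup_N\T(N)$.

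\section{A local bound for the Lagrangian angle}\label{angle}

Define, with $\inf\emptyset=\infty$,
$$d_N(t)=\inf\{|p|:(p,q)\in\Gamma_t\setminus\{0\},\ |q|\le\pi N\}.$$
For $N>0$, this is positive exactly when $\Gamma$ is discrete and $t\notin\T(N)$. If $[\lambda]=[d\theta]$ on $L_0$, then $d_N(t)\ge2\pi|1-2t|$.

\begin{thm}\label{local}
Let $N=K\sqrt n\,\Lambda$. There is $c=c(n,\Lambda)>0$ with the following property. If $x_0\in\C^n$, $t_0\le T$ and $0<r^2\le c\min\{t_0,d_N(t_0)\}$, then $\theta$ and $u$ have bounded single-valued branches on $P_r(x_0,t_0)$. On each component of this set the oscillation of $\theta$ is at most $\pi N$.
\end{thm}

The idea is that each value taken by $V_{x_0,t_0}$ is, at an earlier time, taken approximately on a set of definite Gaussian measure. The image of $V_{x_0,t_0}$ is then covered by a bounded number of boxes, too few to wrap around $\R^2/\Gamma_{t_0}$. In this section $\Gamma$ is discrete, and
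$$b=1+\frac1n\le\frac32,\qquad\kappa_0=\frac1{8\sqrt n},\qquad\delta=\frac{\kappa_0}{2\pi}.$$

The first step is a clearing out statement in the spirit of Brakke \cite{brakke}, localized in the angle. We obtain it by integrating a logarithmic Sobolev inequality in time, a method that goes back to Gross \cite{gross}. Gaussians weighted by a function of the Liouville primitive also appear in \cite{CQZ}.

Fix $(z_1,t_1)\in\tilde L\times(0,T)$ with position $x_1\in\C^n$, and set
\begin{equation}\label{beta}
\hat\theta=\theta-\theta(z_1,t_1),\qquad\beta=u_{x_1,t_1}-u_{x_1,t_1}(z_1,t_1)+2(t_1-t)\hat\theta .
\end{equation}
Then $\heat\beta=-2\hat\theta$ and $|\nabla\beta|=|(x-x_1)^\perp|$.

\begin{prop}\label{mean}
If $0\le t_*<t_1$ and $l_*=b(t_1-t_*)$, then
$$\int_{\tilde L_{t_*}\cap\{|\hat\theta|<4\pi\sqrt n\}}\sech(\delta\beta/l_*)\,\Phi_{x_1,l_*}\ge e^{-11}.$$
\end{prop}
\begin{proof}
Translate so that $x_1=0$. For $t_*\le t<t_1$ put
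$$l=b(t_1-t),\qquad\xi=\log(l_*/l)\ge0,\qquad\kappa=\kappa_0(2-e^{-\xi}),\qquad\Phi=\Phi_{0,l},$$
so that $l\,d/dt=b\,d/d\xi$. Define a $C^2$ function on $\tilde L\times[t_*,t_1)$ by
$$f=\cos^3(\kappa\hat\theta)\sech(\delta\beta/l)\quad\text{where }\kappa|\hat\theta|<\pi/2,\qquad f=0\quad\text{elsewhere},$$
and let $M(t)=\int_{\tilde L_t}f\Phi$. It is enough to show that $M(t_*)\ge e^{-11}$.

We may use \eqref{huisken} and \eqref{logsob} for $f$ on $\tilde L$. Indeed, since $\Gamma$ is discrete, a point of $L$ has boundedly many lifts with $(\beta,\hat\theta)$ in any given unit square. As a function of $(\beta,\hat\theta)$, $f$ is supported in a strip, along which it decays exponentially together with its derivatives. So the sum $\bar f$ of $f$ over the lifts can be differentiated term by term, and it is admissible in both formulas on compact subintervals of $[t_*,t_1)$. Finally,
$$\bar f\log\bar f\ge\sum f\log f,\qquad|\nabla\bar f|^2/\bar f\le\sum|\nabla f|^2/f .$$

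Where $f>0$, write $f=e^{-h}$ with $h=h_1+h_2$ and
$$h_1(\hat\theta,t)=-3\log\cos(\kappa\hat\theta),\qquad h_2(\beta,t)=\log\cosh(\delta\beta/l).$$
Primes and dots denote derivatives in the first and second argument. We have
$$h_1''=3\kappa^2+\tfrac13(h_1')^2,\qquad h_2''+(h_2')^2=\frac{\delta^2}{l^2},\qquad|2\hat\theta h_2'|\le\frac{\pi\delta}{\kappa_0l}=\frac1{2l}.$$
Using $|\nabla\hat\theta|=|H|$ and $\frac13|\nabla h_1|^2\le\frac12|\nabla h|^2+|\nabla h_2|^2$, we get
\begin{align*}
\frac{\heat f}f&=-|\nabla h|^2+h_1''|H|^2+h_2''|\nabla\beta|^2+2\hat\theta h_2'-\dot h_1-\dot h_2\\
&\le-\frac12|\nabla h|^2+3\kappa^2|H|^2+\frac{\delta^2|x|^2}{l^2}+\frac1{2l}-\dot h_1-\dot h_2 .
\end{align*}
Now $|H|^2\le2|E|^2+|x|^2/2l^2$, while $3\kappa^2\le\frac3{16n}$ and $\delta^2\le\frac1{32n}$. Hence
$$3\kappa^2|H|^2+\frac{\delta^2|x|^2}{l^2}\le\frac12|E|^2+(b-1)\frac{|x|^2}{4l^2}.$$
Applying first \eqref{huisken} and then \eqref{logsob} gives, for almost every $t$,
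\begin{align}
lM'&\le\int_{\tilde L_t}f\Big[1-\frac l2\big(|\nabla h|^2+|E|^2\big)-l\dot h_1-l\dot h_2\Big]\Phi\notag\\
&\le\frac12M\log M+\int_{\tilde L_t}f\Big[1+\Big(\frac{h_1}2-l\dot h_1\Big)+\Big(\frac{h_2}2-l\dot h_2\Big)\Big]\Phi .\label{ode}
\end{align}

With $w=\delta\beta/l$ we have $l\dot h_2=bw\tanh w\ge h_2\ge0$, so the last term in parentheses is nonpositive. With $y=\kappa\hat\theta$, the inequality $y\sin y\ge1-\cos y$ for $|y|\le\pi/2$ gives
$$l\dot h_1=3b\,\frac{\kappa_0}\kappa\,e^{-\xi}\,y\tan y\ge\frac32e^{-\xi}(\sec y-1).$$
On the other hand,
$$\log\sec y=\xi+\log(e^{-\xi}\sec y)\le\xi+e^{-\xi}(\sec y-1).$$
Thus $h_1/2-l\dot h_1\le3\xi/2$. Where $M>0$, \eqref{ode} now reads
\begin{equation}\label{ode2}
\frac d{d\xi}\big(e^{-\xi/2b}\log M\big)\le\frac1b\,e^{-\xi/2b}\Big(1+\frac{3\xi}2\Big).
\end{equation}

The flow is smooth near $(z_1,t_1)$. So, as $t\to t_1$, we have $\hat\theta=O(\sqrt l)$ and $\beta=O(l)$ on the intrinsic ball of radius $\sqrt l$ about $z_1$. Hence $\liminf_{t\to t_1}M>0$. Integrating \eqref{ode2} backwards from $\xi=\infty$ shows that $M$ never vanishes and that $\log M(t_*)\ge-(2+6b)\ge-11$.
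\end{proof}

We now bring this estimate down to $L$, using one Gaussian for all nearby base points.

\begin{lemm}\label{box}
There is $A=A(n,\Lambda)$ with the following property. Let $x_0\in\C^n$ and $0<\rho^2\le t_0\le T$, and put
$$V=V_{x_0,t_0},\qquad r=\frac\rho{\sqrt{n+1}},\qquad Q=(-A\rho^2,A\rho^2)\times(-4\pi\sqrt n,4\pi\sqrt n).$$
Assume that $\Gamma_{t_0}\cap2Q=\{0\}$. If $(z_1,t_1)\in L\times[0,T)$ satisfies $|F(z_1,t_1)-x_0|\le r$ and $t_0-r^2\le t_1\le t_0$, then
$$\int_{L_{t_0-\rho^2}\cap\{V\in V(z_1,t_1)+Q\}}\Phi_{x_0,b^2\rho^2}\ge e^{-13}.$$
\end{lemm}
\begin{proof}
Assume $x_0=0$, lift $z_1$ to $\tilde L$, and use Proposition \ref{mean} with $t_*=t_0-\rho^2$. Then $\rho^2\le l_*\le b\rho^2$ and
$$|x|^2\le b|x-x_1|^2+(n+1)|x_1|^2\le b|x-x_1|^2+\rho^2 .$$
Therefore $\Phi_{x_1,l_*}\le b^ne^{1/4}\Phi_{0,b^2\rho^2}\le e^{5/4}\Phi_{0,b^2\rho^2}$, and
\begin{equation}\label{lifted}
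\int_{\tilde L_{t_*}\cap\{|\hat\theta|<4\pi\sqrt n\}}\sech(\delta\beta/l_*)\,\Phi_{0,b^2\rho^2}\ge e^{-49/4}>2e^{-13}.
\end{equation}
Let $\hat v=u_{0,t_0}-u_{0,t_0}(z_1,t_1)$. At time $t_*$, \eqref{beta} becomes $\beta=\hat v+2\rho^2\hat\theta-\langle Jx_1,x\rangle$. So, on the domain of integration,
$$\sech(\delta\beta/l_*)\le C(n)\,e^{|x|/\rho}\,e^{-\delta|\hat v|/2\rho^2}.$$

Consider the lifts of a point of $L_{t_*}$ that lie in this domain. Since $\Gamma_{t_0}\cap2Q=\{0\}$, their values of $\hat v$ are at least $2A\rho^2$ apart. So at most one has $|\hat v|<A\rho^2$, and there is one only if $V\in V(z_1,t_1)+Q$ at the point. The remaining lifts contribute to \eqref{lifted} at most
$$C(n)\sum_{i\ge1}e^{-i\delta A/2}\int_{L_{t_*}}e^{|x|/\rho}\Phi_{0,b^2\rho^2}\le C'(n)\Lambda\sum_{i\ge1}e^{-i\delta A/2}.$$
Choose $A$ so that this is less than $e^{-13}$.
\end{proof}

\begin{prop}\label{lift}
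In the notation of Lemma \ref{box}, suppose that $D\ge1$ satisfies
$$\int_{L_{t_0-\rho^2}}\Phi_{x_0,b^2\rho^2}\le D\qquad\text{and}\qquad\Gamma_{t_0}\cap4e^{13}DQ=\{0\}.$$
Then the restriction of $V$ to $P=P_r(x_0,t_0)$ has a bounded continuous lift to $\R^2$. Any two values of the lift on one component of $P$ differ by an element of $4e^{13}DQ$.
\end{prop}
\begin{proof}
By Lemma \ref{box}, a family of pairwise disjoint sets $y_1+Q,\dots,y_m+Q$ with $y_i\in V(P)$ has $m\le e^{13}D$. For a maximal family, $V(P)$ lies in the open set $Z=\bigcup_i(y_i+2Q)$. The preimage $\tilde Z\subset\R^2$ of $Z$ is a union of translates of $2Q$, whose centres form $m$ cosets of $\Gamma_{t_0}$.

Suppose that a component of $\tilde Z$ contains two different boxes from one coset. Among all chains of successively overlapping boxes that join two such boxes, take a shortest one. All its boxes except the last belong to different cosets, so it has at most $m$ steps. Each step moves the centre by an element of $4Q$. We obtain a nonzero element of $\Gamma_{t_0}\cap4mQ$, contrary to the hypothesis.

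So each component of $\tilde Z$ consists of at most $m$ boxes, and any two of its points differ by an element of $4mQ$. Being bounded, it is preserved by no nonzero translation, and therefore projects homeomorphically onto a component of $Z$. As $Z$ has at most $m$ components, the projection has a bounded continuous section over $Z$. Compose it with $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Apply Proposition \ref{lift} with $D=\Lambda$ and $\rho^2=(n+1)r^2$. Since $16e^{13}<K$, its hypotheses hold once $\rho^2\le t_0$ and $4e^{13}\Lambda A\rho^2\le d_N(t_0)$. The lift provides branches of $u_{x_0,t_0}$ and $\theta$, hence also of $u$.
\end{proof}

\section{Proof of Theorem A}\label{A}

In this section and the next we take $x_0=0$ and write $\tau=T-t$, $\Phi=\Phi_{0,\tau}$ and $E=H+x^\perp/2\tau$. By \eqref{huisken},
\begin{equation}\label{Efinite}
\int_0^T\int_{L_t}|E|^2\Phi\,dt\le\Lambda .
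\end{equation}

\begin{proof}[Proof of (i)]
For fixed $t<T$ and small $\rho$, monotonicity gives
$$\int_{L_{T-\rho^2}}\Phi_{0,b^2\rho^2}\le\int_{L_t}\Phi_{0,T-t+(b^2-1)\rho^2}.$$
Letting $\rho\to0$ and then $t\to T$, we see that the left side is at most $D=\frac43\Theta$ for all small $\rho$. Put $N=K\sqrt n\,\Theta$. Then $16e^{13}\sqrt n\,D<N$, and $d_N(T)>0$ by hypothesis. So $\Gamma_T\cap4e^{13}DQ=\{0\}$ for small $\rho$, and Proposition \ref{lift} applies with $t_0=T$.
\end{proof}

Given (i), part (ii) is a localized form of Neves' argument in \cite{zero,mono}. We include it, in a form that we will use again. Let $0\le\chi\le1$ be smooth, compactly supported in $B_r$, and equal to $1$ on $B_{r/2}$. Let $w$ be caloric on $P_r(0,T)$, either bounded and real-valued or with values in a circle, and assume that $|\nabla w|\le C(1+|H|)$. Since $\heat\chi$ is bounded and $\Phi\le C\tau$ outside $B_{r/2}$, formula \eqref{huisken} gives, for smooth $g$,
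\begin{multline}\label{test}
\Big|\frac d{dt}\int_{L_t}g(w)\chi\Phi+\int_{L_t}\big(g''(w)|\nabla w|^2+g(w)|E|^2\big)\chi\Phi\Big|\\
\le C\tau\|g\|_{C^1}\int_{L_t\cap B_r}(1+|H|).
\end{multline}
The norm is taken over the range of $w$. By \eqref{energy}, the last integral is integrable in time.

\begin{lemm}\label{atoms}
If also $\int_{T-r^2}^T\int_{L_t}|\nabla w|^2\chi\Phi\,dt<\infty$, then the distribution of $w$ with respect to $\chi\Phi\,\mathrm{vol}_{L_t}$ converges weakly, as $t\to T$, to a finite sum of point masses $\nu$ of total mass $\Theta$.
\end{lemm}
\begin{proof}
By \eqref{Efinite} and \eqref{test}, $\int_{L_t}g(w)\chi\Phi$ has an integrable derivative. So the limit $\nu$ exists, and its mass is $\Theta$. Choose $t_i\to T$ along which $\tau\int_{L_t}(|\nabla w|^2\chi+|E|^2)\Phi\to0$. Applying \eqref{logsob} to $g(w)^2\chi^2$ at these times gives
$$\int g^2\log g^2\,d\nu\le\Big(\int g^2d\nu\Big)\log\int g^2d\nu .$$
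Letting $g$ approach the indicator function of a Borel set $S$, we find $\nu(S)\log\nu(S)\ge0$. So every set of positive measure has measure at least one, and the lemma follows.
\end{proof}

\begin{lemm}\label{calib}
Let $S_j$ be oriented Lagrangians with boundary, properly immersed in an open ball $B$. Suppose that, locally in $B$, their areas are bounded, the areas of their boundaries tend to zero, and $e^{i\theta}\to e^{i\bar\theta}$ in measure. Then a subsequence converges, as currents and as measures, to a locally integral cycle $C$ in $B$ calibrated by $\re(e^{-i\bar\theta}\Omega)$.
\end{lemm}
\begin{proof}
The compactness theorem for integral currents \cite[Theorem 27.3]{simon} gives a limit cycle $C$. For a test function $\phi\ge0$,
$$\lim_j\int_{S_j}\phi=C\big(\phi\re(e^{-i\bar\theta}\Omega)\big)\le\|C\|(\phi)\le\liminf_j\int_{S_j}\phi ,$$
so equality holds throughout.
\end{proof}

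\begin{proof}[Proof of (ii)]
Take for $w$ the bounded branch of $\theta$ from (i). With $g(w)=w^2$, \eqref{test} shows that $\int_{T-r^2}^T\int_{L_t}|H|^2\chi\Phi\,dt<\infty$. Lemma \ref{atoms} then gives a measure $\nu$, with atoms $\bar\theta_1<\bar\theta_2<\cdots$, which does not involve the $\sigma_j$. Moreover, with $\chi_j(x)=\chi(x/\sigma_j)$, scale invariance gives
\begin{equation}\label{vanish}
\lim_{j\to\infty}\int_{s_1}^{s_2}\int_{L^j_s}\big(|H|^2+|x^\perp|^2\big)\chi_j\Phi_{0,-s}\,ds=0\qquad\text{for }s_1<s_2<0 .
\end{equation}
Pass to a subsequence for which the inner integral tends to zero at some $s_0<0$.

By the coarea formula and $|\nabla\theta|=|H|$, the middle third of each interval $(\bar\theta_k,\bar\theta_{k+1})$ contains a regular value of $\theta$ on $L^j_{s_0}\cap B_{\sigma_jr}$ whose level set has weighted area tending to zero with $j$. These level sets cut $L^j_{s_0}\cap B_{\sigma_jr/2}$ into pieces $S_{j,k}$ on which $\theta\to\bar\theta_k$ locally in measure. By Lemma \ref{calib} and a diagonal argument, $S_{j,k}$ converges to a cycle $C_k$ in $\C^n$ calibrated by $\re(e^{-i\bar\theta_k}\Omega)$.

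For a compactly supported $n$-form $\eta$,
$$|C_k(\iota_xd\eta)|\le C\lim_j\int_{S_{j,k}\cap\,\mathrm{spt}\,\eta}|x^\perp|=0 .$$
Since $\partial C_k=0$, Cartan's formula shows that $C_k$ is a cone. Its density is $\|C_k\|(\Phi_{0,-s_0})=\nu(\{\bar\theta_k\})$, because the area bounds make the Gaussian tails uniformly small. After adding together the cones whose angles agree modulo $2\pi$, we have \eqref{conv} at $s=s_0$, with phases and densities determined by $\nu$.

Finally, for smooth $f$ and $\phi$, integration by parts gives
$$\Big|\frac d{ds}\int_{L^j_s}f(e^{i\theta})\phi\Big|\le C\int_{L^j_s\cap\,\mathrm{spt}\,\phi}\big(|H|+|H|^2\big).$$
By \eqref{vanish}, the limit in \eqref{conv} is the same for all $s<0$. Continuous $f$ and $\phi$ follow by approximation.
\end{proof}

\section{Proof of Theorem B}\label{B}

Let $v=u_{0,T}$, so that $|\nabla v|=2\tau|E|$ and $v+2\tau\theta$ is a local primitive of $\lambda$. We will control both $v$ and $v+2\tau\theta$ pointwise, up to errors $o(\tau)$, and recover $\theta$ from their difference. The idea of comparing the angle with the Liouville primitive comes from \cite{zero}.

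We first choose a discrete group $G$ with $\Gamma_T\subset G\subset\R\times2\pi\Z$.
\begin{itemize}
\item If $\Gamma_T$ has no element $(0,q)$ with $q\ne0$, let $G=\Gamma_T$. Theorem A applies, so $v$ and $\theta$ are bounded real functions on some $P_r(0,T)$.
\item If $\Gamma_T$ has such an element, then reducing modulo it shows that the first coordinates of $\Gamma_T$ form a discrete group. They lie in $a\Z$ for some $a>0$, and we let $G=a\Z\times2\pi\Z$. In this case $v$ is defined on all of $L\times[0,T)$ with values in $\R/a\Z$, and we take any $r<\sqrt T$.
\end{itemize}
We regard $V=(v,\theta)$ as a map to $\R^2/G$. Given a finite set $S\subset\R^2/G$, we call $(p,q)\in\R^2$ an \emph{offset} of a point of $L^j_s$ if $V\in S+(p/\sigma_j^2,q)$ at that point.

\begin{lemm}\label{measure}
There is a finite set $S$, whose second coordinates lie among the $\bar\theta_k$ modulo $2\pi$, with the following property. For all $s<0$ and $R,\varepsilon>0$, the set of points of $L^j_s\cap B_R$ with no offset in $(-\varepsilon,\varepsilon)^2$ has area tending to zero.
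\end{lemm}
\begin{proof}
By \eqref{Efinite}, Lemma \ref{atoms} applies to $v$ in both cases. Let $v_1,\dots,v_m$ be the atoms. Fix a smooth function $0\le\psi\le1$ supported in $(-1,1)$ with $\psi(0)=1$. For small $\tau_1=T-t_1$ put
$$g(y)=\sum_i\psi\Big(\frac{y-v_i}{\varepsilon\tau_1}\Big).$$
The summands have disjoint supports, so $g\le1$ and $\int g\,d\nu=\Theta$. For $t\ge t_1$ we have $|g''(v)||\nabla v|^2\le C_\varepsilon|E|^2$ and $\tau\|g\|_{C^1}\le C_\varepsilon$. Integrating \eqref{test} over $(t_1,T)$ gives
$$\Big|\Theta-\int_{L_{t_1}}g(v)\chi\Phi\Big|\le C_\varepsilon\int_{t_1}^T\Big(\int_{L_t}|E|^2\Phi+\int_{L_t\cap B_r}(1+|H|)\Big)dt,$$
which tends to zero as $t_1\to T$. Since $\int_{L_t}\chi\Phi\to\Theta$, the set where $\dist(v,\{v_i\})\ge\varepsilon\tau$ has $\chi\Phi$-measure tending to zero, for every $\varepsilon>0$.

By \eqref{conv}, $e^{i\theta}$ concentrates in measure on the $e^{i\bar\theta_k}$. So we can take for $S$ the pairs $(v_i,\vartheta)$ with $\vartheta\equiv\bar\theta_k$ modulo $2\pi$ for some $k$. In the first case only finitely many $\vartheta$ are needed, because $\theta$ is bounded.
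\end{proof}

\begin{lemm}\label{coarse}
Let $R,\varepsilon>0$ and let $I\subset(-\infty,0)$ be a compact interval. For large $j$, every point of $L^j_s\cap B_R$ with $s\in I$ has an offset $(p,q)$ with
$$|q|\le4\pi\sqrt n+1\qquad\text{and}\qquad|p-2sq|\le\varepsilon .$$
\end{lemm}
\begin{proof}
It suffices to treat a sequence of points $z_j\in L^j_{s_j}$, with positions $x_j\in B_R$ and $s_j\to s_\infty\in I$. Fix a small $\eta\in(0,1)$, and let $s_*=s_\infty-\eta$ and $\rho_j^2=s_j-s_*\to\eta$. Lemma \ref{box} is invariant under translations and parabolic dilations. We apply it to the flow $L^j$ with $\rho=\rho_j$, centre $(x_j,s_j)$ and base point $(z_j,s_j)$.

To check its hypothesis, note that the period group of $L^j_{s_j}$ is
$$\{(\sigma_j^2p-2s_jq,\,q):(p,q)\in\Gamma_T\}.$$
Consider $(p,q)\ne0$ with $|q|<8\pi\sqrt n$. If $p\ne0$, then $|p|$ is bounded below by discreteness, and the first coordinate is uniformly large for large $j$. If $p=0$, the first coordinate has modulus at least $4\pi|s_j|$. So the hypothesis holds for large $j$ if $A\eta<2\pi|s_\infty|$.

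The lemma gives a subset of $L^j_{s_*}$ of $\Phi_{x_j,b^2\rho_j^2}$-measure at least $e^{-13}$. By the area bounds, half of this measure lies within distance $C\sqrt\eta$ of $x_j$, where $C=C(n,\Lambda)$. That part has area bounded below independently of $j$. By Lemma \ref{measure}, for large $j$ it contains a point $z'$, with position $x'$, that has an offset $(p',q')\in(-\eta,\eta)^2$.

The map in Lemma \ref{box} is here $(\sigma_j^2v-2s_j\theta-\langle Jx_j,x\rangle,\theta)$. For suitable lifts, its value at $(z_j,s_j)$ minus its value at $(z',s_*)$ is a pair $(p'',q'')$ with $|p''|<A\rho_j^2$ and $|q''|<4\pi\sqrt n$. Hence $z_j$ has the offset
$$p=p'+p''+2s_jq''-\langle Jx_j,x'-x_j\rangle,\qquad q=q'+q''.$$
It satisfies $|p-2s_jq|\le(1+2|s_j|)\eta+A\rho_j^2+CR\sqrt\eta$. This is at most $\varepsilon$ if $\eta$ is small and $j$ is large.
\end{proof}

\begin{proof}[Proof of Theorem B]
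Fix $R$ and $s_1<s_2<0$, and work in the region $|x|<R+2$, $s_1-1\le s\le s_2$. By Lemma \ref{coarse}, for large $j$ each point there has an offset in a fixed bounded open set $U\subset\R^2$.

For two offsets in $U$ of one point, $((p_1-p_2)/\sigma_j^2,q_1-q_2)$ lies in a bounded part of the preimage of $S-S$ in $\R^2$. That part is a finite set independent of $j$, so $p_1=p_2$ when $j$ is large. Thus $p$ is a well-defined, uniformly bounded function on the region. Locally it differs from a branch of $\sigma_j^2v$ by a constant, so it is caloric. By Lemma \ref{measure}, it tends to zero in measure at each fixed time.

Let $\zeta$ be a cutoff supported in $B_{R+2}$ and equal to $1$ on $B_{R+1}$. Then
$$(\partial_s-\Delta)(p^2\zeta^2)\le p^2\big(8|\nabla\zeta|^2+(\partial_s-\Delta)\zeta^2\big)\le Cp^2\,\mathbf 1_{B_{R+2}\setminus B_{R+1}}.$$
Apply Huisken's formula centred at a point of $L^j_s\cap B_R$ with $s\in[s_1,s_2]$. The kernel is bounded outside $B_{R+1}$ and at time $s_1-1$, so
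$$\sup_{s\in[s_1,s_2]}\ \sup_{L^j_s\cap B_R}p^2\le C\int_{L^j_{s_1-1}\cap B_{R+2}}p^2+C\int_{s_1-1}^{s_2}\int_{L^j_s\cap B_{R+2}}p^2\,ds .$$
The right side tends to zero by dominated convergence. The offsets of Lemma \ref{coarse} therefore satisfy $2|s||q|\le\varepsilon+o(1)$ uniformly. Since $\varepsilon$ is arbitrary, \eqref{unif} follows.

Now let $\Sigma^j$ be as in the statement. The phases $e^{i\bar\theta_k}$ are distinct and $\Sigma^j$ is connected. So \eqref{unif}, applied in $B_{4R}$, shows that along a subsequence $e^{i\theta}\to e^{i\bar\theta_k}$ uniformly on $\Sigma^j$ for a single $k$. Lemma \ref{calib} gives a calibrated limit cycle $\Sigma$ in $B_{4R}$, and $\|\Sigma\|\le\|C_k\|$ by \eqref{conv}. The two currents then have the same tangent planes $\|\Sigma\|$-almost everywhere. So $x$ is tangent to $\Sigma$ almost everywhere, and $\Sigma$ is a cone by Cartan's formula.

To see that $\Sigma\ne0$ we argue as in \cite[Lemma 7.1]{zero}. Let $x_j\in B_R$ be a point of $\Sigma^j$, and let $m(\rho)>0$ be the area of $\Sigma^j\cap B_\rho(x_j)$ for $0<\rho\le R$. For almost every $\rho$, the boundary of this piece has mass at most $m'(\rho)$. By the isoperimetric inequality \cite[Theorem 30.1]{simon}, it bounds a current of mass at most $C(n)m'(\rho)^{n/(n-1)}$. As $\Omega$ is exact, for large $j$ we get
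$$\frac{m(\rho)}2\le\int_{\Sigma^j\cap B_\rho(x_j)}\re(e^{-i\bar\theta_k}\Omega)\le C(n)\,m'(\rho)^{n/(n-1)}.$$
Hence $m(R)\ge c(n)R^n$, and so $\|\Sigma\|(\overline B_{2R})>0$.
\end{proof}

\section{Examples}\label{examples}

\begin{proof}[Proof of Theorem C (i)]
We use covers of a well-known equivariant shrinker (see \cite{GSSZ}). For an integer $m\ge1$, define
$$F(\alpha,y,t)=\sqrt{2n(T-t)}\,e^{im\alpha}y,\qquad\alpha\in\R/2\pi\Z,\quad y\in S^{n-1}\subset\R^n .$$
The immersion $e^{im\alpha}y$ is Lagrangian, induces the metric $m^2d\alpha^2+g_{S^{n-1}}$, and satisfies $\Delta x=-nx$. So $F$ is a mean curvature flow. Since $d\theta=mn\,d\alpha$ and $\lambda=2(T-t)d\theta$, it is monotone and all its Maslov indices are multiples of $2mn$. Its density at $(0,T)$ is
$$\Theta=2\pi m\,|S^{n-1}|\Big(\frac n{2\pi e}\Big)^{n/2}=2\pi mn\,\frac{(n/2e)^{n/2}}{(n/2)!}\le2m\sqrt{\pi n},$$
by Stirling's inequality. Thus $2mn\ge\sqrt{n/\pi}\,\Theta$, and $\Theta\to\infty$ with $m$.
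\end{proof}

For the second part we need a supply of plane curves.

\begin{lemm}\label{curves}
There is an absolute constant $C_0$ with the following property. For all $k\in\Z$, $a\in\R$ and $T>0$, there is a closed immersed curve in $\C$ with rotation number $k$, $\int\lambda=a$ and entropy at most $C_0$, whose curve shortening flow is smooth on $[0,T]$.
\end{lemm}
\begin{proof}
Fix a smooth family of figure eight curves, parametrized by $[-1,1]$, that share a straight segment and whose values of $\int\lambda$ at the two ends have opposite signs. Replace $|k|$ disjoint subsegments of equal small length by scaled copies of one fixed curl, or of its mirror image, so that the rotation number becomes $k$. Each curl has length a fixed multiple of that of the subsegment it replaces. So the length ratios, and hence the entropies, are bounded independently of $k$. If the curls are small enough, the signs at the two ends do not change.

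Now dilate the whole family by a large factor. The entropy is unchanged, the curvature becomes so small that every flow is smooth on $[0,T]$, and by continuity some member has $\int\lambda=a$.
\end{proof}

\begin{proof}[Proof of Theorem C (ii)]
Dividing $\gamma$ by a positive integer does not change $T$, so we may assume that $\gamma$ is primitive. Complete it to a basis $\gamma,\gamma_2,\dots,\gamma_n$ of $\Z^n$. Let $c_1$ be the circle of radius $\sqrt{2T}$ traversed $\mu(\gamma)/2$ times, so that
$$\int_{c_1}\lambda=2\pi\mu(\gamma)T=\ell(\gamma).$$
For $i\ge2$, let $c_i$ be given by Lemma \ref{curves} with $k=\mu(\gamma_i)/2$ and $a=\ell(\gamma_i)$.

Identify the first homology of the Lagrangian torus $c_1\times\dots\times c_n$ with $\Z^n$ through this basis. The torus then has Liouville class $\ell$ and Maslov class $\mu$. Its entropy is at most the product of the entropies of the factors, which is at most $C_0^{n-1}\mu(\gamma)$. Its flow is the product of the curve shortening flows. The first factor collapses at time $T$ while the others stay smooth. So each tangent flow at time $T$ is a finite sum of shrinking cylinders $S^1(\sqrt{-2s})\times\R^{n-1}$, and is not minimal.
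\end{proof}

\begin{thebibliography}{99}

\bibitem{brakke} K. Brakke, \emph{The motion of a surface by its mean curvature}, Princeton University Press, 1978.

\bibitem{brendle} S. Brendle, \emph{The logarithmic Sobolev inequality for a submanifold in Euclidean space}, Comm. Pure Appl. Math. \textbf{75} (2022), 449--454; arXiv:1908.10360.

\bibitem{CQZ} S.-C. Chang, H. Qiu and L. Zhang, \emph{Two-plane tangent flows and angle concentration for Legendrian and Lagrangian mean curvature flow}, arXiv:2612.01630.

\bibitem{ecker} K. Ecker, \emph{Regularity theory for mean curvature flow}, Birkh\"auser, 2004.

\bibitem{evans} C. G. Evans, \emph{Lagrangian mean curvature flow in the complex projective plane}, arXiv:2202.06859.

\bibitem{GSSZ} K. Groh, M. Schwarz, K. Smoczyk and K. Zehmisch, \emph{Mean curvature flow of monotone Lagrangian submanifolds}, Math. Z. \textbf{257} (2007), 295--327; arXiv:math/0606428.

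\bibitem{gross} L. Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. \textbf{97} (1975), 1061--1083.

\bibitem{huisken} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. \textbf{31} (1990), 285--299.

\bibitem{zero} A. Neves, \emph{Singularities of Lagrangian mean curvature flow: zero-Maslov class case}, Invent. Math. \textbf{168} (2007), 449--484; arXiv:math/0608399.

\bibitem{mono} A. Neves, \emph{Singularities of Lagrangian mean curvature flow: monotone case}, Math. Res. Lett. \textbf{17} (2010), 109--126; arXiv:math/0608401.

\bibitem{survey} A. Neves, \emph{Recent progress on singularities of Lagrangian mean curvature flow}, arXiv:1012.2055.

\bibitem{simon} L. Simon, \emph{Lectures on geometric measure theory}, Australian National University, 1983.

\bibitem{viterbo} C. Viterbo, \emph{A new obstruction to embedding Lagrangian tori}, Invent. Math. \textbf{100} (1990), 301--320.

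\end{thebibliography}

\end{document}
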